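\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,times}
\usepackage{enumerate}

\title[Maximal metrics without the torus trick]{Maximal metrics on homeomorphism groups\\ without the torus trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{{\rm id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
Mann and Rosendal proved that, for a compact manifold $M$, the group $\Homeo_0(M)$ carries a maximal metric, quasi-isometric to the fragmentation metric. Their argument rests on the deformation theory of Edwards and Kirby. We give a short, self-contained proof in which that theory is replaced by one explicit formula, applied $2\dim M$ times in each chart. It uses no torus, no Schoenflies theorem and no induction over handles.
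\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives an elementary proof of the basic theorem on the large scale geometry of homeomorphism groups. Throughout, $M$ is a compact topological manifold of dimension $n\geqslant 1$, possibly with boundary, and $\Homeo_0(M)$ is the identity component of its homeomorphism group.

Following C. Rosendal \cite{book}, call a compatible right-invariant metric $\partial$ on a topological group \emph{maximal} if every compatible right-invariant metric $d$ satisfies $d\leqslant K\partial+K$ for some constant $K$. Any two maximal metrics are quasi-isometric, so a group that has one has a canonical quasi-isometry type. For $\Homeo_0(M)$, there is a concrete candidate for this type. Given a finite cover $\mathcal B$ of $M$ by open balls, the \emph{fragmentation metric} $d_{\mathcal B}(f,g)$ is the least number of factors needed to write $fg\inv$ as a product of homeomorphisms, each supported in a member of $\mathcal B$. (Our conventions on balls are in Section \ref{prelim sec}.) E. Militon \cite{Militon} observed that different covers give quasi-isometric metrics, and K. Mann and C. Rosendal proved the following.

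\begin{thm}[{\cite[Theorem 1]{MR}}]\label{main}
The group $\Homeo_0(M)$ has a maximal metric, and thus a well defined quasi-isometry type. For every finite cover $\mathcal B$ of $M$ by open balls, this metric is quasi-isometric to $d_{\mathcal B}$.
\end{thm}

\medskip
\noindent\textbf{Earlier proofs.}
Nearly all the difficulty of Theorem \ref{main} lies in the \emph{fragmentation lemma}, which says that $d_{\mathcal B}$ is bounded near the identity. In \cite{MR} this is quoted from R. D. Edwards and R. C. Kirby \cite{EK}. It is quoted again in the recent account \cite[Section 8]{survey} and in the related work of N. Vlamis \cite[Section 4]{Vlamis}.

Edwards and Kirby subdivide each chart into handles and straighten a homeomorphism on one handle after another. Each step is a relative form of Kirby's torus trick \cite{Kirby}: one immerses a punctured torus, repairs the puncture by the Schoenflies theorem, and lifts to the universal cover. The immersion can be avoided by wrapping up one coordinate at a time, as in the work of L. C. Siebenmann \cite{Siebenmann}, and there is also the meshing method of A. V. \v Cernavski\u\i{} \cite{Cernavskii, Cernavskii2}. To our knowledge, all existing proofs proceed by such an induction over handles or simplices. Its purpose is to keep a correction made in one chart from undoing the corrections made in earlier charts.

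\bigskip
\noindent\textbf{The present proof.}
We cut off a small homeomorphism $h$ on a whole cube at once, in a way that barely enlarges its support. Earlier corrections are then preserved automatically, and handles are not needed.

Here is the idea. Let $F$ be a homeomorphism of $\R^n$ onto an open cube that contracts more and more strongly towards infinity. If $k\in\Homeo(\R^n)$ has bounded displacement, then $FkF\inv$ extends by the identity outside the cube. We build a map $k$ that looks, near each point $x$, like a \emph{translated} copy of $h$ near $F(x)$. When $F$ changes only one coordinate, the translates can be patched together by a product of three conjugates of $h^{\pm1}$; this is formula \eqref{formula}. It remains to write down a suitable $F$ as a composition of $2n$ maps that each change one coordinate. The only results from topology that we quote are Brouwer's fixed point theorem and, if $\partial M\neq\emptyset$, the topological invariance of the boundary.

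Several of the ingredients have precedents. Compressing a bounded homeomorphism into a ball goes back to E. H. Connell \cite{Connell}, and is also the last step of the torus trick. The closest relative of formula \eqref{formula} is the wrapping construction of \cite{Siebenmann}, which makes an embedding periodic in one direction. The device of reversing an interpolation by means of its inverse was suggested by the ``blending'' of quantum cellular automata \cite{FH, Haah}. The passage from fragmentation to Theorem \ref{main} in Section \ref{metric sec} is a shortened form of arguments from \cite{MR} and \cite{book}, which we give in full. What appears to be new is the pullback of a small homeomorphism along a Lipschitz map, and its use to eliminate handles.


\section{Preliminaries}\label{prelim sec}

\subsection{Maps with small displacement}
We give $\R^n$ the norm $|x|=\max_i|x_i|$, and write $Q(x,r)=\{y\mid |y-x|\leqslant r\}$ and $Q_r=Q(0,r)$. Let $\R^n_+=\{x\mid x_n\geqslant 0\}$, and let $R$ be the reflection in the hyperplane $x_n=0$. A map is \emph{symmetric} if its domain is $R$-invariant and it commutes with $R$. Symmetry is used only to deal with $\partial M$, and may be ignored when $M$ is closed.

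\begin{defi}
A \emph{$\delta$-map} on a closed set $X\subseteq\R^n$ is a continuous injection $h\colon X\to\R^n$ with $|h(x)-x|\leqslant\delta$ for all $x\in X$.
\end{defi}

Such a map is proper, so it is a homeomorphism onto its image. Moreover,
\begin{equation}\label{onto}
Q(y,\delta)\subseteq X\quad\Longrightarrow\quad y\in h(X),
\end{equation}
because $x\mapsto y+x-h(x)$ maps the cube $Q(y,\delta)$ continuously into itself and therefore has a fixed point. In particular, a $\delta$-map on $\R^n$ is a homeomorphism of $\R^n$.

\subsection{Balls and the fragmentation metric}\label{balls sec}
Let $D$ be $Q_1$ or $Q_1\cap\R^n_+$, and let $\Sigma=\{x\in D\mid |x|=1\}$. By an \emph{open ball} in $M$ we mean an open set $B$ for which some continuous map $\phi\colon D\to M$ restricts to a homeomorphism $D\setminus\Sigma\to B$. This includes half-balls at the boundary, interiors of embedded closed balls, however wild, and the complement of a point in a sphere. Example \ref{spiral} shows that the extension of $\phi$ to $\Sigma$ cannot simply be dropped from the definition.

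Let $\Homeo_\Sigma(D)$ be the group of homeomorphisms of $D$ fixing $\Sigma$ pointwise. For $g$ in this group, let $\phi_*g$ be $\phi g\phi\inv$ on $B$ and the identity elsewhere. Since $\phi(\Sigma)$ misses $B$ and $D\to\phi(D)$ is a quotient map, $\phi_*g$ is a homeomorphism of $M$. Since $\phi$ is uniformly continuous, $\phi_*$ is a continuous homomorphism; call its image $G_B$. The Alexander isotopy
\begin{equation}\label{alexander}
g_t(x)=\begin{cases} t\,g(x/t)&\text{if } |x|< t,\\ x&\text{if }|x|\geqslant t,\end{cases}
\qquad 0\leqslant t\leqslant 1,
\end{equation}
joins the identity to $g$, so $G_B\leqslant\Homeo_0(M)$.

Recall that $\supp(f)$ is the closure of the set of points moved by $f$. The group $G_B$ contains every homeomorphism with support in $B$. If $\phi$ is injective, it contains every homeomorphism fixing $M\setminus B$ pointwise. Each of these two conditions is used in \cite{MR} to define $d_{\mathcal B}$. To treat them together, we let $d_{\mathcal B}$ be the right-invariant word metric of any set $\mathcal S=\mathcal S\inv$ with
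$$
\bigcup_{B\in\mathcal B}\{f\in\Homeo(M)\mid\supp(f)\subseteq B\}\;\subseteq\;\mathcal S\;\subseteq\;\bigcup_{B\in\mathcal B}G_B.
$$
That $\mathcal S$ generates $\Homeo_0(M)$ will be part of what we prove.


\section{Cutting off small homeomorphisms}\label{cut sec}

This section is devoted to the following proposition. Its third clause is the one that takes the place of handles.

\begin{prop}\label{cut}
For every $\eps\in(0,1]$ there is $\delta>0$ such that, for each $\delta$-map $h$ on $Q_3$, some $g\in\Homeo(\R^n)$ has the following properties.
\begin{enumerate}[(i)]
\item $g$ is an $\eps$-map with support in $Q_2$.
\item $g=h$ on $Q_{1/2}$.
\item $g(y)=y$ whenever $y\in Q_2$ and $h$ is the identity on $Q(y,\eps)$.
\end{enumerate}
If $h$ is symmetric, then $g$ can be taken symmetric.
\end{prop}

We need two lemmas about maps that change a single coordinate.

\begin{defi}
A \emph{squeeze} is a map $f\colon\R^n\to\R^n$ of the form $f(x)=x+p(x)e$, where $e$ is a standard basis vector and $p\colon\R^n\to\R$ is $3$-Lipschitz and nonincreasing in the direction $e$.
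\end{defi}

\subsection{Pulling back along a squeeze}

\begin{lemma}\label{pullback}
Let $f$ be a squeeze, $h$ a $\delta$-map on $X$, and $\eta\geqslant1000\,\delta>0$. Then there is a $12\delta$-map $k$ on the closed set $Y=\{x\mid Q(f(x),\eta)\subseteq X\}$ such that, for $x\in Y$,
\begin{enumerate}[(a)]
\item $k(x)=h(x)$ if $f(x)=x$,
\item $k(x)=x$ if $h$ is the identity on $Q(f(x),\eta)$.
\end{enumerate}
If $f$ and $h$ are symmetric, then so is $k$.
\end{lemma}

\begin{proof}
Write $f(x)=x+p(x)e$ and put $r=\eta/2$. For $a\in r\Z$, let $T_a(x)=x+ae$ and $h_a=T_a\inv hT_a$. We will take $k=h_a$ near the level set $p=a$, and interpolate between consecutive levels.

Let $I$ be the closed interval between two consecutive points $a,b$ of $r\Z$, named so that $|a|<|b|$. Let $\theta\colon\R\to I$ be the continuous function with $\theta(a)=b$ and $\theta(b)=a$ that is affine on the middle third of $I$ and constant on the two remaining half-lines. Set
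$$
L(x)=x+\theta(p(x))\,e .
$$
As $\theta$ is nonincreasing and $3$-Lipschitz, $\theta\circ p$ is $9$-Lipschitz and nondecreasing in the direction $e$. So $L$ maps each line parallel to $e$ onto itself without decreasing distances, and is a bijection. Its inverse is $10$-Lipschitz. Indeed, given $x$ and $y$, let $z\in y+\R e$ have the same $e$-coordinate as $x$. Then $|x-y|$ is the larger of $|x-z|$ and $|z-y|$, while $|x-z|\leqslant|Lx-Ly|$ and
$$
|z-y|\leqslant|Lz-Ly|\leqslant 9|z-x|+|Lx-Ly|\leqslant 10|Lx-Ly|.
$$

On the relatively open set $Y_I=\{x\in Y\mid\dist(p(x),I)<r/6\}$, define
\begin{equation}\label{formula}
k_I=h_a\circ\big(L\inv h\inv L\big)\circ h_b.
\end{equation}
To see that this makes sense at $x\in Y_I$, note that the three factors move points by at most $\delta$, $10\delta$ and $\delta$, so the successive images of $x$ stay in $Q(x,12\delta)$. Each of $T_a$, $T_b$ and $L$ sends a point $x'$ of that cube to a point $x'+te$ with $t\in I$, which is within $12\delta+7r/6<\eta-\delta$ of $f(x)$. At such points $h$ is defined, and by \eqref{onto} so is $h\inv$. Thus $k_I$ is a continuous injection on $Y_I$ that moves points by at most $12\delta$. It satisfies (b), since $h^{\pm1}$ is evaluated only in $Q(f(x),\eta)$.

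We now glue the maps $k_I$, using the estimate
\begin{equation}\label{slow}
|x-x'|\leqslant24\delta\quad\Longrightarrow\quad|p(x)-p(x')|\leqslant72\delta<r/6.
\end{equation}
If $|p(x)-a|<r/6$, then $L=T_b$ on $Q(x,12\delta)$, so the middle factor of \eqref{formula} cancels $h_b$ and $k_I(x)=h_a(x)$. If $|p(x)-b|<r/6$, then $L=T_a$ on $Q(x,12\delta)$, so the middle factor cancels $h_a$ and $k_I(x)=h_b(x)$. For $I\neq J$, the sets $Y_I$ and $Y_J$ meet only where $p$ is within $r/6$ of a common endpoint $c$, and there $k_I=h_c=k_J$. Hence the $k_I$ define a continuous map $k$ on $Y$. Where $p=0$ it equals $h_0=h$, which is (a).

Suppose $k(x)=k(x')$, and choose $I$ containing $p(x)$. Then $|x-x'|\leqslant 24\delta$, so $x$ and $x'$ both lie in $Y_I$ by \eqref{slow}. As $k_I$ is injective, $x=x'$. So $k$ is a $12\delta$-map.

Finally, let $f$ and $h$ be symmetric, so that $RY=Y$. If $e\neq e_n$, then $p\circ R=p$ and $Rk_IR=k_I$. If $e=e_n$, then $p\circ R=-p$ and, thanks to the convention $|a|<|b|$, we have $Rk_IR=k_{-I}$. Either way, $k$ is symmetric.
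\end{proof}

\subsection{Squeezing $\R^n$ into a cube}

\begin{lemma}\label{embedding}
There are symmetric squeezes $f_1,\ldots,f_{2n}$, each the identity on $Q_1$, whose composition $F=f_1\cdots f_{2n}$ is a homeomorphism of $\R^n$ onto the interior of $Q_2$ and satisfies
$$
|F(x)-F(y)|\leqslant\omega(x)\,|x-y|\qquad\text{for all }x,y\in\R^n,
$$
where $\omega\leqslant2^n$ and $\omega(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma\colon\R\to(-2,2)$ be the odd function equal to $t$ on $[0,1]$ and to $2-1/t$ on $[1,\infty)$, and let $\rho(x)=\max(1,|x|)^{1/2}$. Define maps $s_i$ and $u_i$ that change only the $i$th coordinate, by
$$
s_i\colon\ x_i\mapsto\sigma(x_i),\qquad\qquad u_i\colon\ x_i\mapsto x_i/\rho(x).
$$
They are symmetric and fix $Q_1$ pointwise. Since $|y_i|\leqslant\rho(y)^2$,
\begin{equation}\label{flat}
\left|\frac{x_i}{\rho(x)}-\frac{y_i}{\rho(y)}\right|
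\leqslant\frac{|x-y|+\rho(y)\,|\rho(x)-\rho(y)|}{\rho(x)}
\leqslant\frac{2\,|x-y|}{\rho(x)},
\end{equation}
where the last step uses $|\rho(x)^2-\rho(y)^2|\leqslant|x-y|$. So $s_i$ and $u_i$ are $2$-Lipschitz. On a line parallel to $e_i$, they act by $\sigma$ and by $t\mapsto t/\max(c,|t|)^{1/2}$ for some $c\geqslant1$. These functions are strictly increasing and $1$-Lipschitz, so $s_i$ and $u_i$ are squeezes. Also, $u_i$ is bijective, and it is proper because $|u_i(x)|\geqslant|x|/\rho(x)$. Therefore
$$
F=s_1\cdots s_n\,u_n\cdots u_1
$$
is a homeomorphism onto $(-2,2)^n$. The $i$th coordinate of $F(x)$ is $\sigma(z_i/\rho(z))$, where $z=u_{i-1}\cdots u_1(x)$. By \eqref{flat}, we may take $\omega(x)=2^n/\min_i\rho(u_{i-1}\cdots u_1(x))$, and this tends to $0$ because the $u_i$ are proper.
\end{proof}

The proposition follows by pulling back along $F$ one squeeze at a time, and then conjugating by $F$.

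\begin{proof}[Proof of Proposition \ref{cut}]
Put $\eta=4^{-2n}\eps$ and $\delta=12^{-2n}\eta/1000$. Starting from $k_0=h$, apply Lemma \ref{pullback} to $f_j$, $k_{j-1}$ and $\eta$ to obtain a $12^j\delta$-map $k_j$, for $j=1,\ldots,2n$. Let
$$
P_j(x)=Q\big(f_1\cdots f_j(x),\,4^j\eta\big).
$$
Squeezes are $4$-Lipschitz, so $P_{j-1}(z)\subseteq P_j(x)$ for all $z\in Q(f_j(x),\eta)$. By induction on $j$, it follows that $k_j$ is defined at $x$ whenever $P_j(x)\subseteq Q_3$, and that it fixes $x$ if, in addition, $h$ is the identity on $P_j(x)$. By (a), every $k_j$ agrees with $h$ on $Q_1$.

Now $P_{2n}(x)=Q(F(x),\eps)\subseteq Q_3$ for every $x$. So $k=k_{2n}$ is defined on all of $\R^n$, and is a homeomorphism by \eqref{onto}. Let $g$ be $FkF\inv$ on the interior of $Q_2$ and the identity elsewhere. For $y=F(x)$, we have
\begin{equation}\label{decay}
|g(y)-y|=|F(k(x))-F(x)|\leqslant\omega(x)\,\eta.
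\end{equation}
This is at most $\eps$. It tends to $0$ as $y$ approaches the boundary of $Q_2$, since then $|x|\to\infty$. So $g$ is a continuous bijection and satisfies (i), and in particular it is a homeomorphism. We have seen that $k$ fixes $x$ if $h$ is the identity on $Q(F(x),\eps)$, which gives (iii). Since $k=h$ and $F=\id$ on $Q_1$, and $h(Q_{1/2})\subseteq Q_1$, we get (ii). Every step preserves symmetry.
\end{proof}


\section{Fragmentation and maximal metrics}

\subsection{The fragmentation lemma}
We now apply Proposition \ref{cut} once in each chart.

\begin{thm}[Compare \cite{EK}]\label{frag}
Let $U_1,\ldots,U_k$ be open sets covering $M$. Every $h\in\Homeo(M)$ close enough to the identity is a product $h_1\cdots h_k$ of homeomorphisms with $\supp(h_i)\subseteq U_i$.
\end{thm}

\begin{proof}
Choose open embeddings $\phi_1,\ldots,\phi_m$ of $\R^n$ or $\R^n_+$ into $M$, each with image in some $U_i$, so that the sets $K_j=\phi_j(Q_{1/4})$ cover $M$. (In a boundary chart, cubes are intersected with $\R^n_+$ before $\phi_j$ is applied.) We show by induction that, for $0\leqslant j\leqslant m$, there is an open set $W_j\supseteq K_1\cup\cdots\cup K_j$ with this property:
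\begin{quote}
for each identity neighbourhood $V$, every $h$ close enough to the identity can be written as $g_1\cdots g_jh'$, where $g_i$ has support in the image of $\phi_i$, and $h'\in V$ is the identity on $W_j$.
\end{quote}
For $j=m$ this forces $h'=\id$. If we list first the charts assigned to $U_1$, then those assigned to $U_2$, and so on, the theorem follows by grouping the factors.

Take $W_0=\emptyset$. Given $W_{j-1}$, choose a compact neighbourhood $C\subseteq W_{j-1}$ of $K_1\cup\cdots\cup K_{j-1}$, and let $W_j$ be the interior of $C\cup\phi_j(Q_{1/2})$. By compactness, all small $\eps>0$ satisfy
$$
\phi_j\big(Q(y,\eps)\big)\subseteq W_{j-1}\qquad\text{for every }y\in Q_2\cap\phi_j\inv(C).
$$
Fix such an $\eps$, and let $\delta$ be given by Proposition \ref{cut}. For $h$ near the identity, write $h=g_1\cdots g_{j-1}h'$ as in the inductive hypothesis, with $h'$ so close to the identity that $\phi_j\inv h'\phi_j$ is a $\delta$-map on $Q_3$. In a boundary chart, we first extend this map by reflection; the result is a symmetric $\delta$-map because $h'(\partial M)=\partial M$.

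Let $g$ be the homeomorphism that Proposition \ref{cut} provides. In a boundary chart, $g$ commutes with $R$ and has compact support, so it preserves the hyperplane $x_n=0$ and each of its sides. In either case, $\phi_jg\phi_j\inv$ extends by the identity to some $g_j\in\Homeo(M)$. By (ii), $g_j=h'$ on $\phi_j(Q_{1/2})$. By (i) and (iii), $g_j$ is the identity on $C$, as is $h'$. So $g_j\inv h'$ is the identity on $W_j$. By (i), it lies in any prescribed $V$, provided that $\eps$ is taken small enough and then $h'$ close enough to the identity.
\end{proof}

\subsection{The maximal metric}\label{metric sec}
One more lemma is needed. In the language of \cite{MR}, where it is proved by a similar conjugation, it says that $G_B$ is relatively (OB).

\begin{lemma}\label{bounded}
For each open ball $B$, the group $G_B$ is bounded in every compatible right-invariant metric $d$ on $\Homeo_0(M)$.
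\end{lemma}

\begin{proof}
In the notation of Section \ref{balls sec}, the function $\ell(g)=d(\phi_*g,\id)$ on $\Homeo_\Sigma(D)$ is continuous, subadditive and invariant under inversion. Choose an integer $N\geqslant2$ such that $\ell(g)\leqslant1$ whenever $g$ moves points by at most $2/N$.

For $s,t\in(0,1)$, let $c_{s,t}\in\Homeo_\Sigma(D)$ be the radial map that takes radius $s$ to radius $t$ and is affine in the radius on $[0,s]$ and on $[s,1]$. It moves points by at most $|s-t|$, and $c_{t,u}c_{s,t}=c_{s,u}$. Dividing the interval between $s$ and $t$ into $N$ equal parts, we get $\ell(c_{s,t})\leqslant N$.

Given $g$ and $t\in(0,1)$, let $g_t$ be as in \eqref{alexander} and let $c=c_{t,1/N}$. Then $cg_tc\inv$ has support in $Q_{1/N}$, so $\ell(cg_tc\inv)\leqslant1$ and $\ell(g_t)\leqslant2N+1$. Letting $t\to1$ gives $\ell(g)\leqslant2N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
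Fix a compatible metric on $M$, and let $\norm g$ be the largest distance by which $g$ moves a point. Then $\norm{fg\inv}$ is a compatible right-invariant metric on $\Homeo(M)$. Let $k=|\mathcal B|$. By Theorem \ref{frag}, there is $\eta>0$ with
$$
V=\{g\in\Homeo(M)\mid\norm g<\eta\}\subseteq\mathcal S^k\subseteq\Homeo_0(M).
$$
A connected group is generated by any identity neighbourhood, so $V$, and hence $\mathcal S$, generates $\Homeo_0(M)$. Define
$$
\partial(f,g)=\inf\Big\{\sum_{i=1}^m\norm{v_i}\ \Big|\ fg\inv=v_1\cdots v_m,\ v_i\in V\Big\}.
$$
We have $\partial(f,g)\geqslant\norm{fg\inv}$, with equality if $fg\inv\in V$. So $\partial$ is a compatible right-invariant metric.

If two adjacent factors satisfy $\norm{v_i}+\norm{v_{i+1}}<\eta$, their product lies in $V$, and merging them does not increase the sum. Once no such pair is left, the sum is at least $\eta(m-1)/2$. Since $V\subseteq\mathcal S^k$, this gives
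$$
d_{\mathcal B}\leqslant\frac{2k}{\eta}\,\partial+k.
$$
On the other hand, if $d$ is any compatible right-invariant metric, then $K=\sup_{s\in\mathcal S}d(s,\id)$ is finite by Lemma \ref{bounded}, and
$$
d\leqslant K\,d_{\mathcal B}.
$$
Together, these inequalities show that $\partial$ is maximal. With $d=\partial$, they show that $\partial$ is quasi-isometric to $d_{\mathcal B}$.
\end{proof}

We close with two comments, neither of which is used above. The first concerns the meaning of ``ball''.

\begin{exa}\label{spiral}
Theorem \ref{main} would be false if every open set homeomorphic to $\R^n$ counted as a ball. The strip
$$
\tilde B=\{(x,y)\in\R^2\mid y>0,\ 1<x<1/y<x+\tfrac12\}
$$
is disjoint from its nontrivial integer translates, so it projects homeomorphically to an open set $B\subseteq\T^2$. Given $v,w\in\tilde B$, some homeomorphism $f$ with support in $B$ has a lift that fixes the $x$-axis pointwise and takes $v$ to $w$. Let $\mathcal B$ be a finite cover of $\T^2$ by round discs of radius $1/4$, and put $m=d_{\mathcal B}(f,\id)$. Then $f$ also has a lift that moves points by at most $m$. The two lifts differ by a translation, so $|v-w|\leqslant2m$. As $\tilde B$ is unbounded, the homeomorphisms with support in $B$ form an unbounded set for $d_{\mathcal B}$.
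\end{exa}

\begin{rem}
Once the charts and constants are fixed, our construction involves no choices. The maps \eqref{formula} depend continuously on $h$, uniformly on compact sets, and the bound \eqref{decay} does not depend on $h$. So the factors $g_j$ in the proof of Theorem \ref{frag} are continuous functions of $h$, and they are trivial when $h=\id$. Applying the Alexander isotopy to each factor therefore also recovers the local contractibility of $\Homeo(M)$, due to \v Cernavski\u\i{} \cite{Cernavskii} and to Edwards and Kirby \cite{EK}.
\end{rem}


\end{document}
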